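\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{X}{X}[section]
\newtheorem{theorem}[X]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[X]{Remark}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\PP{\mathbb{P}}
\newcommand\Af{\mathbb{A}_{f}}
\newcommand\ab{\mathrm{ab}}

\begin{document}
\title{Descent for Shimura Varieties without Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A descent system from $\CC$ to a number field on a quasiprojective variety
is effective as soon as the points with open stabilizer are Zariski dense.
This has a short direct proof, and it gives at once Milne's theorem that
canonical descent systems on Shimura varieties are effective.
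\end{abstract}

\maketitle

Milne (1999) proved that the descent maps furnished by Langlands's Conjugacy
Conjecture come from a model of the Shimura variety over its reflex field.
He passes to a neat level, shows that the automorphism group is then finite
(using either logarithmic general type or finite covolume), rigidifies the
variety by finitely many special points, and applies Weil's descent theorem
for transcendental extensions. This note shows that all four steps can be
omitted, because the density of the special points is enough by itself. One
specialization takes the variety down to $\Qb$, and there the Galois action
is continuous because $\Qb$ is countable. The only effectivity theorem quoted
is the one for a finite Galois extension. Section~1 contains the argument,
which applies to every quasiprojective variety, and Section~2 checks its
hypothesis for Shimura varieties.

\subsubsection*{Notations and Conventions}

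Every field lies in $\CC$, and $A(\CC/M)$ is the group of automorphisms of
$\CC$ over $M$. Varieties are reduced and quasiprojective, and may be
reducible. ``Dense'' refers to the Zariski topology over $\CC$. The
conjugates by $\sigma$ of a variety, a point, and a morphism are written
$\sigma V$, $\sigma P$, and $\sigma\varphi$. When $V$ is given with a model
over a field fixed by $\sigma$, we identify $\sigma V$ with $V$.

\section{Descent from a Dense Set of Points.}

Three standard facts will be used.

\begin{enumerate}
\item[(A)] \emph{Descent of morphisms.} Let $V$ and $W$ be varieties over
$M$. A morphism $\varphi\colon V_{\CC}\to W_{\CC}$ is defined over $M$ if
$\tau\varphi=\varphi$ for all $\tau\in A(\CC/M)$ (Milne 2005, 13.1). This
holds in particular when $\varphi$ sends a dense set of $M$-points to
$M$-points, since $\tau\varphi$ and $\varphi$ agree on that set.

\item[(B)] \emph{Spreading out.} Let a field $M$ be a filtered union of
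noetherian subrings $D$. Every subscheme of $\PP^{n}_{M}$ comes from a
subscheme of some $\PP^{n}_{D}$, and every isomorphism over $M$ between two
$D$-schemes of finite type comes from an isomorphism over some larger $D$
(Grothendieck 1966, 8.6.3, 8.8.2).

\item[(C)] \emph{Finite Galois descent.} Let $M/k$ be finite and Galois, and
let $W$ be a variety over $M$ with isomorphisms
$g_{\sigma}\colon\sigma W\to W$, $\sigma\in\Gal(M/k)$, such that
$g_{\sigma\tau}=g_{\sigma}\circ\sigma g_{\tau}$. Then
$g_{\sigma}=g\circ(\sigma g)^{-1}$ for some variety $V_{0}$ over $k$ and some
isomorphism $g\colon V_{0,M}\to W$ (Serre 1959, V.20; $V_{0}$ is the quotient
of $W$ by a finite group).
\end{enumerate}

Fix a number field $k$ and a variety $V$ over $\CC$. As in Milne 1999, a
\emph{descent system} on $V$ consists of isomorphisms
$f_{\sigma}\colon\sigma V\to V$, one for each $\sigma\in A(\CC/k)$,
satisfying the cocycle relation
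$f_{\sigma\tau}=f_{\sigma}\circ\sigma f_{\tau}$. It is \emph{effective} if
some model $(V_{0},f\colon V_{0,\CC}\to V)$ over $k$ \emph{splits} it, meaning
that $f_{\sigma}=f\circ(\sigma f)^{-1}$ for every $\sigma$. Any descent system
makes $A(\CC/k)$ act on $V(\CC)$ by
\[
\sigma\ast P=f_{\sigma}(\sigma P).
\]
Call $P$ \emph{algebraic} if it is fixed in this action by $A(\CC/L)$ for
some finite extension $L$ of $k$, which may depend on $P$.

\begin{theorem}\label{dense}
A descent system on $V$ is effective if and only if its algebraic points are
dense in $V$.
\end{theorem}

\begin{proof}
The $\Qb$-points of a splitting model are algebraic and dense. For the
converse, embed $V$ in $\PP^{n}$. In each degree, finitely many algebraic
points impose the same linear conditions on forms as all of them do, so
there is a \emph{countable} dense set $\Sigma$ of algebraic points.

\smallskip
\emph{Step 1: $V$ has a model $W$ over $\Qb$ in which the points of $\Sigma$
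are rational.}
Let $F\supset\Qb$ be a countable field over which $V\subset\PP^{n}$ and all
points of $\Sigma$ are defined. Choose $\sigma\in A(\CC/\Qb)$ such that
$F'=\sigma F$ is linearly disjoint from $F$ over $\Qb$. (Extend a
transcendence basis of $F$ to one of $\CC$, and permute the latter so as to
move the former off itself. Over $\Qb$, algebraically independent fields are
linearly disjoint.) The isomorphism $g=f_{\sigma}^{-1}\colon V\to\sigma V$
sends each $P\in\Sigma$ to $\sigma P$, so by (A) it is defined over $FF'$.

The field $FF'$ is the filtered union of the rings
$D=(F\otimes_{\Qb}B)[1/h]$, where $B\subset F'$ is a finitely generated
$\Qb$-algebra and $0\neq h\in F\otimes B$. By (B), we can choose $B$ and $h$
so that $\sigma V$ comes from a subscheme $\mathcal{W}$ of $\PP^{n}_{B}$ and
$g$ comes from an isomorphism $V_{D}\to\mathcal{W}_{D}$.

Fix a basis $(e_{i})$ of $F$ over $\Qb$, and write elements of $F\otimes B$
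as $p=\sum e_{i}p_{i}$ with $p_{i}\in B$. The Nullstellensatz gives a
$\Qb$-homomorphism $s\colon B\to\Qb$ that does not kill all the $h_{i}$.
Extend it $F$-linearly to $F\otimes B$. Then $s(h)\neq0$, and $s$ extends
further to the local ring
\[
\mathcal{O}=\{p/q\mid p,q\in F\otimes B,\ s(q)\neq0\}\supset D.
\]
Base change along $s\colon D\to F$ turns $g$ into an isomorphism
$g_{s}\colon V_{F}\to W_{F}$, where $W\subset\PP^{n}_{\Qb}$ is the fibre of
$\mathcal{W}$ at $s$.

Let $P\in\Sigma$. As $\mathcal{O}$ is local, the $D$-point $g(P)$ has
homogeneous coordinates in $\mathcal{O}$, one of them equal to $1$, and
applying $s$ to them gives coordinates for $g_{s}(P)$. Each such coordinate
$b=p/q$, with $s(q)\neq0$, lies in $F'$ because $g(P)=\sigma P$. The $e_{i}$
are linearly independent over $F'$, so $p=bq$ forces $p_{i}=bq_{i}$ for all
$i$. Taking $i$ with $s(q_{i})\neq0$, we get
$s(b)=s(p_{i})/s(q_{i})\in\Qb$. Thus $g_{s}(P)\in W(\Qb)$.

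\smallskip
\emph{Step 2: descent from $\Qb$ to $k$.}
We may now suppose that $V=W_{\CC}$, that $W$ is a variety over a finite
Galois extension $L$ of $k$, and that $\Sigma\subset W(\Qb)$. Observe first:
\begin{quote}
$(\dagger)$ If $M\supset L$ is Galois over $k$ and $f_{\tau}=1$ for all
$\tau\in A(\CC/M)$, then each $f_{\sigma}$ depends only on $\sigma|M$ and is
defined over $M$.
\end{quote}
Indeed, for such $\tau$ the cocycle relation gives $f_{\sigma\tau}=f_{\sigma}$,
which is the first assertion. It also gives
$\tau f_{\sigma}=f_{\tau\sigma}$, which equals $f_{\sigma}$ by the first
assertion, and so (A) gives the second.

For $\tau\in A(\CC/L)$, the density of $\tau\Sigma$ shows that
\begin{equation}\label{test}
f_{\tau}=1\iff\tau\ast P=\tau P\text{ for all }P\in\Sigma.
\end{equation}
Hence $(\dagger)$ applies with $M=\Qb$, and $\tau\mapsto f_{\tau}$ becomes a
map from $\Gal(\Qb/L)$ to the countable set $\Aut(W_{\Qb})$. Since
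$f_{\sigma\tau}=f_{\sigma}$ exactly when $f_{\tau}=1$, the set
$H=\{\tau\mid f_{\tau}=1\}$ is a subgroup of $\Gal(\Qb/L)$ whose left cosets
are the fibres of this map. So $H$ has countable index. It is closed by
(\ref{test}), because for each $P\in\Sigma$ both $\tau\ast P$ and $\tau P$
depend only on the restriction of $\tau$ to a number field. By Baire's
theorem one of its cosets has an interior point, and so $H$ is open.
Therefore $(\dagger)$ applies with some $M$ finite over $k$, and (C) supplies
a model over $k$ that splits $(f_{\sigma})$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(a)] The criterion in Milne 1999, 1.2, asks for a finite set of points
fixed by no automorphism of $V$ other than the identity. Theorem~\ref{dense}
applies even when no such set exists, as happens for the affine plane.

\item[(b)] The devices in the proof are borrowed. Comparing a variety with a
linearly disjoint conjugate goes back to Weil 1956. Specializing to reach
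$\Qb$ is familiar from proofs of Belyi's theorem (see Gonz\'{a}lez-Diez 2006).
The countability argument is the one by which Deligne (1982, 2.9) shows that
the Galois group acts on absolute Hodge cycles through a finite quotient. I
have not seen Theorem~\ref{dense} itself in the literature.
\end{enumerate}
\end{remark}

\section{Application to Shimura Varieties.}

Let $(G,X)$ be a Shimura datum in the sense of Deligne 1979, 2.1.1, and let
$E$ be its reflex field. For each compact open subgroup $K$ of $G(\Af)$, the
double quotient
\[
\Sh_{K}=G(\QQ)\backslash X\times G(\Af)/K
\]
is a quasiprojective variety over $\CC$ (Baily and Borel 1966), whose points
we write $[x,a]_{K}$. These varieties form a projective system $\Sh$ on which
$G(\Af)$ acts continuously, with $\Sh_{K}=\Sh/K$ (Deligne 1979, 2.7.1). A
\emph{model} of $\Sh$ over $E$ is a system $S$ of the same kind over $E$,
together with an equivariant isomorphism $S_{\CC}\to\Sh$. Descent systems,
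splitting, and the action $\ast$ are defined as in \S1, with $k=E$ and with
the $f_{\sigma}\colon\sigma\Sh\to\Sh$ required to be $G(\Af)$-equivariant.

To a special point $x\in X$, and a torus $T\subset G$ through which it
factors, are attached a finite extension $E(x)$ of $E$ and a continuous
reciprocity homomorphism
\[
r_{x}\colon\Gal(E(x)^{\ab}/E(x))\to T(\Af)/T(\QQ)^{-},
\]
normalized as in Milne 1999, \S2; the bar denotes closure. A descent system
is \emph{canonical} when
\begin{equation}\label{rec}
\sigma\ast[x,a]=[x,r_{x}(\sigma|E(x)^{\ab})\,a]
\end{equation}
for all special $x$, all $a\in G(\Af)$, and all $\sigma\in A(\CC/E(x))$. A
model that splits such a system is, by definition, a canonical model.

\begin{theorem}[Milne 1999, 2.3]\label{main}
For any Shimura datum $(G,X)$, a canonical descent system $(f_{\sigma})$ on
$\Sh$ is split by a model over $E$.
\end{theorem}

\begin{proof}
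Let $K$ be any compact open subgroup. Being equivariant, the $f_{\sigma}$
induce a descent system on $\Sh_{K}$. Choose a special point $x$. The points
$[x,a]_{K}$, $a\in G(\Af)$, are dense in $\Sh_{K}$ (Deligne 1971, 5.1, 5.2;
this follows from the density of $G(\QQ)$ in $G(\mathbb{R})$). They are also
algebraic: by (\ref{rec}), $\sigma$ fixes $[x,a]_{K}$ whenever
$r_{x}(\sigma|E(x)^{\ab})$ lies in the image of the open subgroup
$T(\Af)\cap aKa^{-1}$, and $r_{x}$ is continuous. Theorem~\ref{dense} now
gives a splitting model $S_{K}$ of $\Sh_{K}$ over $E$.

The transition maps, and the maps by which $G(\Af)$ acts, commute with the
descent systems, and so by (A) they are defined over $E$. The relations among
them, and the equalities $S_{K}=S_{K'}/(K/K')$ for $K'$ normal in $K$, hold
over $E$ because they hold over $\CC$. Thus $(S_{K})$ is the required model.
\end{proof}

\begin{remark}
The Conjugacy Conjecture, proved in general in Milne 1983 with the help of
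work of Kazhdan and Borovoi, provides a canonical descent system (Langlands
1979, \S6; Milne and Shih 1982, \S7). Together with Theorem~\ref{main}, it
yields the canonical model of an arbitrary Shimura variety.
\end{remark}

The density of the points $[x,a]_{K}$ and the openness of their stabilizers
are also the starting point of Milne's proof. Varshavsky (2002) treats adjoint
groups; he too proves that the automorphism groups are finite, and he reproves
Weil's theorem in an appendix. Moonen (1998) has a different proof of
effectivity. As I recall it, that proof also passes through $\Qb$, but gets
there by a rigidity theorem for arithmetic varieties.

\section*{References}

Baily, W., and Borel, A., Compactification of arithmetic quotients of bounded
symmetric domains, Ann. of Math. 84, 442--528, 1966.

Deligne, P., Travaux de Shimura, S\'{e}minaire Bourbaki, Exp. 389, Lecture
Notes in Math. 244, Springer, 123--165, 1971.

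Deligne, P., Vari\'{e}t\'{e}s de Shimura: interpr\'{e}tation modulaire, et
techniques de construction de mod\`{e}les canoniques, Proc. Sympos. Pure Math.
33, Part 2, 247--290, 1979.

Deligne, P., Hodge cycles on abelian varieties, Lecture Notes in Math. 900,
Springer, 9--100, 1982.

Gonz\'{a}lez-Diez, G., Variations on Belyi's theorem, Q. J. Math. 57,
339--354, 2006.

Grothendieck, A., \'{E}l\'{e}ments de g\'{e}om\'{e}trie alg\'{e}brique IV,
troisi\`{e}me partie, Publ. Math. IH\'{E}S 28, 1966.

Langlands, R., Automorphic representations, Shimura varieties, and motives.
Ein M\"{a}rchen, Proc. Sympos. Pure Math. 33, Part 2, 205--246, 1979.

Milne, J.S., The action of an automorphism of $\CC$ on a Shimura variety and
its special points, Progr. Math. 35, Birkh\"{a}user, 239--265, 1983.

Milne, J.S., Descent for Shimura varieties, Michigan Math. J. 46, 203--208,
1999.

Milne, J.S., Introduction to Shimura varieties, Clay Math. Proc. 4, Amer.
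Math. Soc., 265--378, 2005.

Milne, J.S., and Shih, K-y., Conjugates of Shimura varieties, Lecture Notes in
Math. 900, Springer, 280--356, 1982.

Moonen, B., Models of Shimura varieties in mixed characteristics, in Galois
Representations in Arithmetic Algebraic Geometry, Cambridge University Press,
267--350, 1998.

Serre, J-P., Groupes alg\'{e}briques et corps de classes, Hermann, 1959.

Varshavsky, Y., On the characterization of complex Shimura varieties, Selecta
Math. (N.S.) 8, 283--314, 2002.

Weil, A., The field of definition of a variety, Amer. J. Math. 78, 509--524,
1956.

\end{document}
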